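\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CO}{{\cal O}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\newcommand{\p}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{Exact Naturalness of Slow Non-Abelian Nambu-Goldstone Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial shift symmetry that protects slow Nambu-Goldstone (NG) modes of a non-Abelian group is broken by their interactions. We show that the protection becomes exact when the shift acts on a partner field instead. For every breaking pattern of a compact connected group in $D$ spatial dimensions, and every integer $2\leq z<D$, we construct supersymmetric theories with Type-A NG modes, $\omega\propto|\bk|^z$, whose symmetries allow no relevant operator. We prove that this scaling survives to all orders of perturbation theory. In a lattice version we prove symmetry breaking and compute the susceptibility exactly, at any coupling. A purely bosonic variant enforces arbitrarily slow Type-B modes, with no restriction on $D$.
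\end{abstract}
\maketitle

Once Lorentz invariance is given up, Goldstone's theorem no longer fixes the exponent in the dispersion relation $\omega\propto|\bk|^z$ of a Nambu-Goldstone (NG) mode. Generically one finds Type-A modes with $z=1$, one for each unpaired broken generator, and Type-B modes with $z=2$, one for each canonical pair \cite{wm,hid}. Griffin, Grosvenor, Ho\v{r}ava and Yan \cite{msb} discovered that slower, multicritical modes can be technically natural in the sense of 't~Hooft \cite{th}. The terms of lower order in $\bk$ can be small, because a polynomial shift symmetry emerges as the interactions are switched off.

For a non-Abelian group, this protection is only approximate. The curvature of the vacuum manifold forces the NG modes to interact, the lower terms are generated, and the slow dispersion holds only in a window of momenta. Can a symmetry hold these terms at zero, so that multicritical scaling persists at finite coupling all the way to $\bk=0$?

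In this paper, we show that it can, for any breaking pattern $\CG\to H$ with $\CG$ compact and connected, and for the entire hierarchy of Type-A modes proposed in \cite{msb}. The NG fields themselves will have no polynomial shift symmetry. They inherit its consequences from a partner field that does.

{\bf Polynomial shifts and non-Abelian groups:}
In $D+1$ dimensions, the quadratic action of a Type-A field $\pi$ is
\be
S=\frac12\int dt\,d^D\bx\left\{\dot\pi^2-c^2(\p\pi)^2-\ldots-c_z^2(\p^z\pi)^2\right\}.
\ee
The mode is of Type A${}_z$ if the ``speed term'' $c^2$ and all the other coefficients below $c_z^2$ vanish. Its fluctuations are then infrared finite only for $z<D$ \cite{msb,cmu}. In the $O(N)$ sigma model with $z=2$, $D=3$, coupling $G$ and cutoff $\Lambda$, Ref.~\cite{msb} found
\be
\label{old}
\delta c^2=\frac{G^2\Lambda^3}{3\pi^2}.
\ee
This is small at weak coupling, but it always restores $z=1$ at long distances.

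Interactions that preserve a set of commuting polynomial shifts were constructed in \cite{hj,pol}. Such shifts underlie the theory of multipole symmetries and their breaking \cite{gro,sln}; see \cite{czl,glo} for recent classification and counting results. Their direct extension to a simple group fails. If $x^iT$ is a symmetry for each generator $T$, repeated commutators produce $T$ times a polynomial of any degree, and the symmetry becomes local in space \cite{gdc}.

The other known tool is a supersymmetry that squares to the Hamiltonian \cite{ps,dor,cor}. It imposes detailed balance and excludes the speed term, which leads to sigma models with $z=2$ \cite{yan}. (Compare the bound $z\geq2$ for frustration-free systems \cite{msw}.) By itself it goes no further, since $(\p\pi)^2$ is allowed in the superpotential. With four supercharges, a holomorphic superpotential is not renormalized \cite{aor}. This keeps a term at zero if it is omitted by hand, but does not forbid it.

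We will combine the two tools. The polynomial shift will act on a second field in a linear representation of $\CG$, so that the algebra stays finite-dimensional. Supersymmetry and an R-symmetry will then force the NG modes to be as slow as that field.

{\bf Sigma models with arbitrary $z$:}
Every closed subgroup $H$ of a compact Lie group $\CG$ is the stabilizer of a vector $v$ in some finite-dimensional orthogonal representation $V$ \cite{mp}. Discarding trivial summands, we assume that $V$ contains no nonzero $\CG$-invariant vector. The reader may keep in mind $SO(N)\to SO(N-1)$, with $V=\R^N$.

Our superspace has two real Grassmann coordinates $\theta^\alpha$, and we define
\be
\CD_\alpha=\frac{\p}{\p\theta^\alpha}+i\theta^\alpha\p_t,\qquad
\Theta=i\CD_1\CD_2 .
\ee
Then $\CD_1^2=\CD_2^2=i\p_t$ and $\Theta^2=-\p_t^2$. The integral $\int d^2\theta$ means acting with $\Theta$ and setting $\theta=0$. We take two real $V$-valued superfields $\Phi$ and $X$, with lowest components $\phi$ and $\chi$.

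We also need a spatial operator $A$ of order $z$, with $A^TA=(-\p^2)^z$. For even $z$, the superfields are spatial scalars and $A=(-\p^2)^{z/2}$. For odd $z$, they are sums of spatial differential forms of all degrees, and $A=(d-d^\dagger)(-\p^2)^{(z-1)/2}$. In the latter case, $v$ and the NG modes lie in the zero-form part of $\Phi$.

We impose the following symmetries:
\begin{enumerate}
\item[(i)] Translations, spatial $O(D)$, and time reversal, under which $\p_t$ is odd while $\Theta$, $\Phi$ and $X$ are even.
\item[(ii)] The group $\CG$, acting linearly on $\Phi$ and $X$.
\item[(iii)] Supersymmetry, together with the R-symmetry $O(2)$ that acts on $\theta^\alpha$. Under its reflections, $\Phi$ is even while $X$, $\Theta$ and $d^2\theta$ are odd.
\item[(iv)] The shifts $X\to X+a(\bx)$, with $a$ any polynomial of degree less than $z$.
\end{enumerate}
The simplest interacting example is
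\be
\label{model}
S=\int dt\,d^D\bx\,d^2\theta\left\{\tfrac12\Phi\cdot\Theta\Phi+\tfrac12X\cdot\Theta X+X\cdot AF(\Phi)\right\},
\ee
with $F$ a nonlinear $\CG$-equivariant map. To be concrete, we choose
\be
F(\Phi)=\Phi+\frac{\lambda\,\Phi}{\sqrt{1+\Phi^2}},\qquad\lambda\geq0,
\ee
in units of the cutoff. (For odd $z$, this formula applies to the zero-form, and $F$ is the identity on the other forms.) The Jacobian $F'$ is symmetric, with $1\leq F'\leq1+\lambda$, and $F''$ is bounded.

After the auxiliary fields are eliminated, the bosonic Lagrangian is
\be
\tfrac12\left\{\dot\phi^2+\dot\chi^2-|AF(\phi)|^2-|F'(\phi)A^T\chi|^2\right\}.
\ee
Any constant $\phi$ is a classical vacuum. We choose $\phi=v$, $\chi=0$, which breaks $\CG$ to $H$ and preserves (i) and (iii). Each broken generator of $\CG$ then has its own NG mode, of Type A${}_z$. For $\lambda\neq0$ these modes interact, and shifts of $\phi$ are not symmetries.

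{\bf Exact cancellation of the speed term:}
It is easy to see why (\ref{model}) escapes the one-loop correction (\ref{old}). Let $W=\int\chi\cdot AF(\phi)$, and take a static background $\phi(\bx)$ with $\chi=0$. The squared frequencies of the fermions are the eigenvalues of $(W'')^2$, and those of the bosons are the eigenvalues of $(W'')^2+W'\cdot W'''$. The difference is $F''\cdot A^TAF(\phi)$, which already contains $2z$ derivatives of the background.

In fact, the cancellation can be established at any coupling. We put the model on a periodic cubic lattice of $L^D$ sites, with forms represented by cochains, and regulate its zero modes by taking
\be
\label{wlat}
W=\sum_\bx\chi\cdot(A+m)f,\qquad f\equiv F(\phi)-u,
\ee
with $m>0$ and $u=F(v)$. The stabilizer of $u$ is again $H$. The only term in the Hamiltonian that violates $\CG$ is the usual symmetry-breaking source, $-m^2u\cdot\sum_\bx F(\phi)$. The eigenvalues of $(A+m)^T(A+m)$ are $E_\bk^2$, where
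\be
E_\bk=\begin{cases}\hat k^z+m,&z\ \text{even},\\ (\hat k^{2z}+m^2)^{1/2},&z\ \text{odd},\end{cases}
\ee
and $\hat k^2=\sum_i4\sin^2(k_i/2)$.

Denote all the bosonic variables by $y^a$, and write $W_a=\p W/\p y^a$. The system is a supersymmetric quantum mechanics \cite{wit}, with supercharge $Q=\sum_a\psi_a^\dagger(\p_a+W_a)$ and Hamiltonian
\be
\CH=\tfrac12\{Q,Q^\dagger\}=\tfrac12\left(-\p_a\p_a+W_aW_a+W_{ab}[\psi^\dagger_a,\psi_b]\right).
\ee

We first show that supersymmetry is unbroken. Since $F'\geq1$,
\be
W_aW_a\geq m^2\sum_\bx\left(|\phi-v|^2+|\chi|^2\right),
\ee
while $W_a$ and $W_{ab}$ grow at most linearly in $|y|$. The graph norm of $Q+Q^\dagger$ is therefore equivalent to that of the harmonic oscillator supercharge. Hence $\CH$ has a discrete spectrum, and $Q+Q^\dagger$ is a Fredholm operator from even to odd fermion number, on a domain independent of $\lambda$. At fixed $u$ it depends continuously on $\lambda$, so its index is constant. At $\lambda=0$, $W$ is a nondegenerate quadratic function and the index is $\pm1$. Thus, for every $\lambda$ there is a normalized state $\Omega$ with $Q\Omega=Q^\dagger\Omega=0$. Expectation values below refer to any such state.

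Two identities do the rest of the work. For a real function $O(y)$, we have $QO\Omega=(\p_aO)\psi_a^\dagger\Omega$ and $Q^\dagger O\Omega=-(\p_aO)\psi_a\Omega$. Adding the squared norms gives
\be
\label{fsum}
2\langle O\,\CH\,O\rangle=\langle\p_aO\,\p_aO\rangle.
\ee
Next, set $O=y^a$ and act with the other supercharge:
\begin{align}
QQ^\dagger y^a\Omega&=-(\p_a+W_a)\Omega,\nonumber\\
Q^\dagger Qy^a\Omega&=(-\p_a+W_a)\Omega.\nonumber
\end{align}
The difference of these equations is
\be
\label{key}
W_a\Omega=-Y\,y^a\Omega,\qquad Y\equiv\tfrac12[Q,Q^\dagger].
\ee
The operator $Y$ is Hermitian, commutes with $\CH$, and satisfies $Y^2=\CH^2$.

Now let $e$ be a real standing wave of unit norm and wave vector $\pm\bk$, in the zero-form sector and with any polarization in $V$. Put $f_e=\sum_\bx e\cdot f$ and $\tilde e=(A^T+m)^{-1}e$, so that $|\tilde e|=1/E_\bk$. Since $\p W/\p\chi=(A+m)f$, Eq.~(\ref{key}) becomes
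\be
f_e\Omega=-Y\chi_{\tilde e}\,\Omega,\qquad\chi_{\tilde e}=\sum_\bx\tilde e\cdot\chi.
\ee
This is the precise sense in which the order parameter inherits the dynamics of its partner. The right-hand side is orthogonal to all zero-energy states, so $\langle f_e\rangle=0$. Moreover, $\langle f_e\CH^{-1}f_e\rangle=\langle\chi_{\tilde e}\CH\chi_{\tilde e}\rangle$. Applying (\ref{fsum}) to $\chi_{\tilde e}$ and to $f_e$, we obtain our first result.

{\it For all $\lambda\geq0$, $m>0$ and $L$,}
\begin{align}
\langle F(\phi_\bx)\rangle&=u,\label{order}\\
2\langle f_e\,\CH^{-1}f_e\rangle&=1/E_\bk^2,\label{susc}\\
2\langle f_e\,\CH\,f_e\rangle&\leq(1+\lambda)^2.\label{first}
\end{align}

The left-hand side of (\ref{susc}) is the static susceptibility of the order parameter. As $m\to0$, its inverse is exactly $\hat k^{2z}$. The speed term, and every other term below order $|\bk|^{2z}$, vanishes at any coupling. By (\ref{first}), the states with energy above $ME_\bk$ contribute at most a fraction $(1+\lambda)^2/M^2$ of this susceptibility. The response is therefore carried by excitations of energy $\CO(|\bk|^z)$.

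The order also survives the removal of the regulators. The Cauchy-Schwarz inequality gives $\langle f_e^2\rangle\leq(1+\lambda)/2E_\bk$. Summing over a basis of standing waves, and sending $L\to\infty$ and then $m\to0$, we bound the variance of the order parameter per site by
\be
\frac{(1+\lambda)\dim V}{2}\int_{[-\pi,\pi]^D}\frac{d^D\bk}{(2\pi)^D}\,\frac{1}{\hat k^z}.
\ee
This is finite precisely when $z<D$. In that range the order parameter keeps the value $u$, with finite fluctuations, as the source is removed: $\CG$ is spontaneously broken.

{\bf Naturalness to all orders:}
The exact solution used the special form of (\ref{model}). To establish Naturalness, we must allow every local interaction consistent with (i)--(iv), including those invariant only up to a total derivative.

Assign the weights $[\p_i]=1$, $[\p_t]=z$ and $[\CD_\alpha]=z/2$. At the Gaussian fixed point, $\varphi\equiv\Phi-v$ and $X$ have dimension $\Delta=(D-z)/2\geq1/2$. Consider a superspace integral with $n$ of these fields and derivatives of total weight $w$. Its Lagrangian has dimension
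\be
\label{dim}
w+z+n\Delta=(D+z)+(w-z)+(n-2)\Delta,
\ee
and is marginal when this equals $D+z$.

We claim that {\it an invariant action contains no term with $w<z$.} The $\CD_\alpha$ occur in pairs, so such a term could contain only spatial derivatives. Since $d^2\theta$ is odd under the R-reflection, the term must be odd in $X$, and so it has at least one $X$ leg. For $n\geq2$, invariance under (iv) says that the vertex vanishes at zero momentum of this leg, together with all its derivatives in that momentum of order less than $z$. A polynomial of degree $w<z$ with this property is zero. For $n=1$, the only candidate is $b\cdot X$ with constant $b$. It is now the only term without derivatives, so it must be $\CG$-invariant by itself. Our choice of $V$ gives $b=0$, which proves the claim.

Terms with $n=1$ and $w>0$ are total derivatives. By (\ref{dim}), there are then no relevant terms at all, and the marginal ones have $n=2$ and $w=z$. A pair of $\CD_\alpha$ reduces to $\Theta$ or $\p_t$, and time reversal excludes the latter. This leaves
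\be
\label{marg}
\tfrac12\varphi\cdot Z\Theta\varphi+\tfrac12X\cdot Z'\Theta X+X\cdot\zeta(\p)\varphi,
\ee
with constant matrices $Z$ and $Z'$, and $\zeta$ homogeneous of degree $z$ in $\p_i$.

Since all fields are gapless, we must still exclude nonanalytic corrections from infrared loops. We rotate to imaginary time, set the cutoff to one, and write $p=(\omega,\bk)$ and $\|p\|=(\omega^2+|\bk|^{2z})^{1/2z}$. The interaction is taken to be a formal power series in a parameter $g$, vanishing at $g=0$, whose coefficients are invariant local polynomials. Our main result is the following.

{\it Let $2\leq z<D$, and add any such interaction to the free action (\ref{model}) with $\lambda=0$. To every order in $g$, there are no tadpoles, and the propagator of the scalar $\phi$ is infrared finite and behaves at small $p$ as}
\be
\label{prop}
\left(Z\omega^2+B|\bk|^{2z}\right)^{-1}\left[1+\CO(\|p\|^\epsilon)\right].
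\ee
{\it Here $Z$ and $B$ are $H$-invariant matrices of the form $1+\CO(g)$, and $\epsilon$ is any number in $(0,1/2)$.}

We prove this with flow equations \cite{polc}, following their use for massless fields in \cite{kk}. The component fields have dimensions $\Delta_a$ equal to $\Delta$ (bosons), $\Delta+z/2$ (fermions) or $\Delta+z$ (auxiliary fields). Their free propagator $C_{ab}(p)$ is smooth at $p\neq0$, and homogeneous of weight $\Delta_a+\Delta_b-D-z$. Choose a smooth function $K$, equal to one on $[0,1]$ and to zero on $[2,\infty)$, and define
\be
C^\mu(p)=C(p)\left[K(\|p\|)-K(\|p\|/\mu)\right],\quad0<\mu\leq1.
\ee

Let $L_n^\mu$ be the connected amputated $n$-point vertices computed with $C^\mu$. They are smooth in the momenta, and reduce to the bare vertices at $\mu=1$. The cutoff commutes with (i)--(iii), and each external $X$ leg inherits (iv) from the bare vertex to which it is attached. As usual, every supergraph reduces to a single $\theta$ integral. Our classification therefore applies to the Taylor expansion of the $L_n^\mu$ at zero momentum. In particular, $L_1^\mu=0$.

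With indices, fermionic signs and the distribution of legs left implicit, the flow equation reads
\be
\label{flow}
\p_\mu L_n=\frac12\int_q\dot C(q)L_{n+2}-\frac12\sum_{n'+n''=n+2}L_{n'}\dot CL_{n''}.
\ee
Here $\dot C_{ab}=\p_\mu C_{ab}^\mu$ is of order $\mu^{\Delta_a+\Delta_b-D-z-1}$, and is supported in the shell $\mu\leq\|q\|\leq2\mu$, of volume $\CO(\mu^{D+z})$. Each momentum derivative lowers its power of $\mu$ by the weight of that derivative. At a given order in $g$, only finitely many $L_n$ are nonzero. We can thus argue by induction, upward in the order and, at fixed order, downward in $n$.

{\it Step 1: Soft momenta.} For a momentum derivative $\p^r$ of total weight $|r|$, let $\delta=D+z-\sum_{\rm legs}\Delta_a-|r|$. Note that $2\delta$ is an integer. We claim that for $\|p_j\|\leq M\mu$, with any fixed $M$,
\be
\label{soft}
\p^rL_n^\mu=\begin{cases}\CO(\mu^{\delta+\epsilon}),&n\geq3,\\ \CO(\mu^\delta),&n=2.\end{cases}
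\ee
By the induction hypothesis, $\p^r$ of the right-hand side of (\ref{flow}) is $\CO(\mu^{\delta+\epsilon-1})$. The single exception is $L_2\dot CL_2$, which is $\CO(\mu^{\delta-1})$ and vanishes for $\|p\|\leq\mu$.

If $\delta<0$, then $\delta+\epsilon<0$, and integration from $1$ down to $\mu$ gives (\ref{soft}). If $\delta\geq0$, the classification shows that $\p^rL_n^\mu$ vanishes at zero momentum, unless it is one of the marginal couplings in (\ref{marg}). The $\mu$-derivative of such a coupling is $\CO(\mu^{\epsilon-1})$, so it converges as $\mu\to0$, with an error $\CO(\mu^\epsilon)$. Integrating in the momenta outward from zero then gives (\ref{soft}), successively for increasing $\delta$.

For $\|p\|\leq\mu$, the exceptional term is absent along the whole flow from $1$ to $\mu$. The same argument then yields the sharper estimate
\be
\label{two}
L_2^\mu(p)=\Sigma(p)+\CO(\mu^{\delta_0+\epsilon}).
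\ee
Here $\delta_0=D+z-\Delta_a-\Delta_b$, and $\Sigma$ is the limit of the marginal terms as $\mu\to0$.

{\it Step 2: Two hard legs.} Now let $\mu\leq\|p\|\leq1$. Consider a vertex with two hard legs of momenta $p$ and $-p-\sum q_j$, and at least one soft leg, $\|q_j\|\leq M\mu$. With $\delta_0$ referring to the hard legs, we claim that
\be
\label{hard}
L_n^\mu=\CO\left(\|p\|^{\delta_0}\mu^{\epsilon-\sum_{\rm soft}\Delta_a}\right).
\ee
For $\mu\geq\eta\|p\|$, with any fixed $\eta>0$, this follows from (\ref{soft}). Choose $\eta$ so small that for $\mu<\eta\|p\|$, no line separating the two hard legs lies in the support of $\dot C$. By induction and (\ref{soft}), the remaining terms in (\ref{flow}) obey the bound (\ref{hard}) divided by $\mu$. Since $\sum_{\rm soft}\Delta_a\geq1/2>\epsilon$, integration downward from $\eta\|p\|$ proves (\ref{hard}).

{\it Step 3: The propagator.} Inserting (\ref{hard}) for $L_4$ into (\ref{flow}), we find for $\mu\leq\|p\|$
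\be
\p_\mu L_2=-L_2\dot CL_2+\CO(\|p\|^{\delta_0}\mu^{\epsilon-1}).
\ee
The last term is integrable at $\mu=0$. Without it, the equation is solved by $\Sigma(1+C^\mu\Sigma)^{-1}$. Starting from (\ref{two}) at $\mu=\|p\|$, we obtain, order by order,
\be
L_2^0=\Sigma(1+C\Sigma)^{-1}+\CO(\|p\|^{\delta_0+\epsilon}).
\ee
The full propagator $C-CL_2^0C$ therefore equals $(C^{-1}+\Sigma)^{-1}$, up to relative corrections $\CO(\|p\|^\epsilon)$. This is the propagator of an action of the form (\ref{marg}).

Eliminating the auxiliary fields gives the kernel $Z\omega^2+\zeta^\dagger Z'^{-1}\zeta$ for $\phi$. The second term is $O(D)$-covariant and of even degree $2z$ in $\bk$. It cannot mix the scalar with higher forms, and on the scalar it equals $B|\bk|^{2z}$. This completes the proof of (\ref{prop}).

{\bf Type-B modes with arbitrary $z$:}
The restriction $z<D$ is unavoidable for Type A${}_z$. We can remove it, and dispense with supersymmetry, by choosing a different partner for $\phi$: its canonical momentum $\Pi$. Consider the lattice Hamiltonian
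\be
\label{hb}
\CH=\sum_\bx\left\{\tfrac12|\nabla^s\Pi|^2+\tfrac12|\nabla\phi|^2+U(\phi)+\ldots\right\},
\ee
where $\nabla^s$ denotes the lattice differences of order $s\geq1$, and $U$ is a $\CG$-invariant potential minimized on the orbit of $v$. The dots stand for any translation-invariant, $\CG$-invariant terms of finite range that depend on $\Pi$ through $\nabla^s\Pi$.

On the infinite lattice, shifts of $\Pi$ by polynomials of degree less than $s$ are exact symmetries. Their charges are the multipole moments of the order parameter, which makes (\ref{hb}) a Hamiltonian relative of Model B of critical dynamics \cite{hh}. Each broken generator of $\CG$ pairs with a component of $\sum_\bx\phi$. The NG modes are thus of Type B, although time reversal can remain unbroken and there is one mode per broken generator of $\CG$.

The displayed terms give the tree-level spectrum $\omega^2\approx|\bk|^{2s}(\bk^2+U'')$. The NG modes have $z=s+1$, and their equal-time correlator is proportional to $|\bk|^{s-1}$, which is integrable for every $D\geq1$. This includes the odd values of $z$ absent from the Type B${}_{2n}$ series of \cite{pol,cmu}. No allowed interaction can make these modes faster, as we now show by adapting the sum-rule method of \cite{wag}.

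Add a source $-h\cdot\sum_\bx\phi$, and send $L\to\infty$ before $h\to0$. As in any Goldstone theorem, we assume order: The ground state $|0\rangle$ is translation invariant, with $\langle\phi\rangle\to v$ and bounded local expectation values. Take a generator $T$ with $Tv\neq0$ and a real scalar standing wave $e_\bx$ of unit norm, and define
\be
J_e=\sum_\bx e_\bx\,\Pi_\bx\cdot T\phi_\bx,\qquad\pi_e=\sum_\bx e_\bx\,\frac{Tv\cdot\phi_\bx}{|Tv|}.
\ee
An eigenstate $|n\rangle$ of excitation energy $\omega_n$ carries the Goldstone weight $\sigma_n=2\,{\rm Im}\,\langle0|\pi_e|n\rangle\langle n|J_e|0\rangle$. The canonical commutators give $\sum_n\sigma_n\to|Tv|$, and the Cauchy-Schwarz inequality gives
\be
\Big(\sum_n\omega_n|\sigma_n|\Big)^2\leq\langle[J_e,[\CH,J_e]]\rangle\,\langle[\pi_e,[\CH,\pi_e]]\rangle.
\ee

Each local term in (\ref{hb}) is $\CG$-invariant, and the densities $\Pi_\bx\cdot T\phi_\bx$ commute with one another. Both commutators with $J_e$ therefore involve only differences of $e_\bx$ at nearby sites, and the first factor is $\CO(\bk^2+|h|)$. Each commutator with $\pi_e$ produces $\nabla^se$, so the second factor is $\CO(|\bk|^{2s})$. Hence, {\it in any such ordered phase of (\ref{hb}), at any coupling,}
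\be
\sum_{\omega_n>M|\bk|^{s+1}}|\sigma_n|\leq\frac{\rm const}{M},
\ee
{\it uniformly in $\bk\neq0$.} The states that saturate Goldstone's theorem have $z\geq s+1$.

{\bf Discussion:}
Every Type A${}_z$ fixed point with $2\leq z<D$ can be realized, for any $\CG\to H$ with $\CG$ compact and connected, with no relevant deformation allowed by symmetry. Corrections such as (\ref{old}) are replaced by zero, and the crossover to lower $z$ disappears. For $z=2$, the absence of the speed term is familiar from detailed balance. We are not aware of an earlier exact symmetry that enforces $z\geq3$ for the NG modes of a compact non-Abelian group. Type-A modes of this kind require $D\geq4$, while the Type-B construction allows them also in $3+1$ dimensions.

Both mechanisms add gapless fields. The $\dim V-\dim\CG/H$ components of $\phi$ normal to the vacuum orbit are gapless, and the Type-A models also contain $\chi$ and the fermions. Our nonperturbative bounds on the energies are one-sided: They exclude a faster dispersion, which is what Naturalness requires. That the modes are not slower still has been shown to all orders for Type A, but only at tree level for Type B.

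It remains open whether a purely bosonic symmetry can protect non-Abelian Type-A modes exactly. It would also be interesting to couple these models to gauge fields or to Lifshitz gravity, and to see whether the partner field can protect relevant couplings there as well.

\end{document}
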